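\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\UB}{\mathbb{U}}
\newcommand{\VB}{\mathbb{V}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle {#1}\rangle_{#2}}
\newcommand{\Set}[2]{\Big\{{#1}\,\Big|\;{#2}\Big\}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Le}{Lemma}[subsection]
\newtheorem{Def}[Le]{Definition}
\newtheorem{St}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Cor}[Le]{Corollary}
\numberwithin{equation}{subsection}

\begin{document}
\title{Martingale transforms of indicator functions\\ and distributions of $\BMO$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

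\begin{abstract}
We give a short self-contained proof of the theorem of Stolyarov, Vasyunin, and Zatitskii that identifies the sharp estimates for a martingale transform of an indicator function with the sharp estimates on~$\BMO$. No Bellman function is computed. The distributions arising in the two problems obey the same linear inequalities, and the difficult half of the theorem reduces to an induction on the number of atoms. The method also removes the continuity assumption from the theorem.
\end{abstract}

\section{Introduction}\label{S1}
\subsection{Martingale transforms of indicator functions}
By the Stein--Weiss formula~\cite{SW}, the measure of a set determines the distribution of the Hilbert transform of its indicator function. Martingale transforms are less rigid, and many distributions may occur. Stolyarov, Vasyunin, and Zatitskii~\cite{SVZ} discovered that the sharp bounds for these distributions are the same as for functions in the unit ball of~$\BMO$. Our purpose is to give an elementary proof of their theorem.

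The setting is that of~\cite{SVZ}. We work on the standard atomless probability space, with filtrations~$\{\F_n\}_{n\geq0}$ in which~$\F_0$ is trivial and every~$\F_n$ is generated by at most countably many atoms. Given a martingale~$\varphi$ with~$|\varphi_n|\leq1$, we call~$\psi$ its \emph{transform} if~$\psi_0$ is a constant and
\[
\psi_n-\psi_{n-1}=\alpha_n(\varphi_n-\varphi_{n-1}),\qquad n\geq1,
\]
where~$\alpha_n$ is~$\F_{n-1}$-measurable and~$|\alpha_n|\leq1$. Both martingales converge in~$L_2$ to limits~$\varphi_\infty$ and~$\psi_\infty$. We call the pair~$(\varphi,\psi)$ \emph{unimodular} if~$|\alpha_n|=1$ for all~$n$ and~$|\varphi_\infty|=1$ almost surely. In this case~$(1+\varphi_\infty)/2$ is the indicator of an event. A pair is \emph{simple} if it takes finitely many values and stops after finitely many steps.

\subsection{Burkholder and Bellman functions}
Let~$f\colon\R\to\R$ be a Borel function bounded from below. For~$x_1\in\R$ and~$|x_2|\leq1$, put
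\begin{align}
\UB(x_1,x_2)&=\sup\Set{\E f(\psi_\infty)}{\psi_0=x_1,\ \varphi_0=x_2},\\
\VB(x_1,x_2)&=\sup\Set{\E f(\psi_\infty)}{\psi_0=x_1,\ \varphi_0=x_2,\ (\varphi,\psi)\text{ is unimodular}}.
\end{align}
The filtration is allowed to vary. In~\cite{SVZ}, the suprema are restricted to simple pairs. Our upper bounds hold for all pairs and our lower bounds use simple ones only, so either convention may be adopted.

Denote by~$\av{\zeta}{J}$ the average of~$\zeta\in L_2([0,1])$ over an interval~$J\subset[0,1]$. The subscript is dropped when~$J=[0,1]$. Put
\begin{gather}
\|\zeta\|_{\BMO}^2=\sup_J\av{(\zeta-\av{\zeta}{J})^2}{J},\\
\B(y_1,y_2)=\sup\Set{\av{f(\zeta)}{}}{\av{\zeta}{}=y_1,\ \av{\zeta^2}{}=y_2,\ \|\zeta\|_{\BMO}\leq1}.
\end{gather}
All three functions may take the value~$+\infty$. We will prove both main results of~\cite{SVZ}. The second one is the difficult one.

\begin{Th}[Theorem~1.3.2 in~\cite{SVZ}]\label{Subordination}
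For all~$x_1\in\R$ and~$|x_2|\leq1$,
\[
\UB(x_1,x_2)\leq\sup_{0\leq\delta\leq1-x_2^2}\B(x_1,x_1^2+\delta).
\]
\end{Th}

\begin{Th}[Theorem~1.3.4 in~\cite{SVZ}]\label{Main}
If~$f$ is continuous and bounded from below, then
\begin{equation}\label{MainFormula}
\VB(x_1,0)=\B(x_1,x_1^2+1),\qquad x_1\in\R.
\end{equation}
\end{Th}

Replacing~$f$ with~$f(x_1+\cdot)$, we may and do assume that~$x_1=0$.

\subsection{Earlier work and the method}
The proof of Theorem~\ref{Main} in~\cite{SVZ} starts from the memoir~\cite{ISVZ}, which describes~$\B$ for regular~$f$ by a foliation made of tangents, chords, and several kinds of linearity domains. Each figure is matched with a figure for~$\VB$, the pieces are glued, and the result is identified with~$\VB$ by Novikov's minimality criterion~\cite{Nov22}. The upper bounds rely on the theory of locally concave functions from~\cite{SZ}. In Subsection~7.1 of~\cite{SVZ}, the authors express the belief that foliations can be avoided. Later papers study minimal biconcave functions on the strip~\cite{Nov24,VZ,Vas} and the structure of minimal locally concave functions~\cite{Dob}, but we know of no other proof of the theorem.

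We use none of these results. Instead of fixing~$f$, we ask:

\medskip
\centerline{\bf Which distributions may~$\psi_\infty$ and~$\zeta$ have?}
\medskip

\noindent The answer is a family of inequalities that are linear in the distribution. Linearity allows us to pass to extreme points. An extreme distribution with finite support either splits into two smaller objects of the same kind or has at most three atoms, and three atoms are handled by three concavity inequalities. Unlike the original argument, this one gives no formulas for~$\VB$.

Several ingredients are borrowed. The rising sun lemma was applied to rearrangements in~$\BMO$ by Klemes~\cite{Kle}, and it is known that monotone rearrangement does not increase the quadratic~$\BMO$ norm (see~\cite{ISVZ,ASZ}). Lemma~\ref{Burkholder} and the use of a special function in Proposition~\ref{MartToCone} are Burkholder's method~\cite{Bur}. The special function itself is a one-sided variant of those used for weak type inequalities, see~\cite{Os}. The reduction to few atoms is standard in moment problems~\cite{Kem}. The cycle of inequalities~\eqref{Cycle} is a relative of the cyclic configurations of Aumann and Hart~\cite{AH} and Tartar~\cite{Tar}. What we believe to be new is the linear description of the distributions and Theorem~\ref{ChainTheorem}.

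\subsection{Plan of the paper}
Section~\ref{S2} introduces the linear inequalities and proves Theorem~\ref{Subordination} together with the inequality~``$\leq$'' in~\eqref{MainFormula}. Section~\ref{S3} contains the induction. In Section~\ref{S4} we deduce the inequality~``$\geq$''. Section~\ref{S5} is not needed for the two theorems. There we remove the continuity assumption and describe the distributions of~$\psi_\infty$.

\section{Tail inequalities}\label{S2}
\subsection{Distributions of $\BMO$ functions}
Consider the continuous function
\[
h(u)=\begin{cases}u^2-1,&u\geq-1;\\ 0,&u\leq-1.\end{cases}
\]
Note that~$h(u)\leq u^2-1$ for all~$u$ and that~$h(u)\leq0$ for~$u\leq1$.

\begin{Def}
The cone~$\Cone$ consists of the finite non-negative measures~$\mu$ on~$\R$ with finite second moment such that
\begin{equation}\label{Tail}
\int h(t-\xi)\,d\mu(t)\leq0\quad\text{and}\quad\int h(-t-\xi)\,d\mu(t)\leq0\qquad\text{for all }\xi\geq0.
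\end{equation}
\end{Def}

The cone~$\Cone$ is convex and invariant under the reflection~$t\mapsto-t$.

\begin{St}\label{BMOToCone}
If~$\av{\zeta}{}=0$ and~$\|\zeta\|_{\BMO}\leq1$, then the distribution of~$\zeta$ belongs to~$\Cone$.
\end{St}
\begin{proof}
Fix~$\xi\geq0$. By F.~Riesz's rising sun lemma\footnote{Here is its proof. Put~$F(\tau)=\int_0^\tau(\zeta-\xi)$ and~$H(\tau)=\max(F(1),\min_{[0,\tau]}F)$. The function~$H$ is continuous and non-increasing, agrees with~$F$ at~$0$ and~$1$, and is locally constant on the open set~$\{F\ne H\}$. Take the components of this set as the~$J_k$. Then~$F$ has equal values at the two ends of each~$J_k$, and~$F'\leq0$ almost everywhere on~$\{F=H\}$.}, there are at most countably many disjoint intervals~$J_k$ such that~$\av{\zeta}{J_k}=\xi$ and~$\zeta\leq\xi$ almost everywhere outside their union. Thus,~$h(\zeta-\xi)\leq0$ almost everywhere outside the union, and
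\[
\int_0^1h(\zeta-\xi)\leq\sum_k\int_{J_k}\big((\zeta-\xi)^2-1\big)\leq0.
\]
The same argument applies to~$-\zeta$.
\end{proof}

\begin{St}\label{ConeToBMO}
Let~$\zeta$ be a non-decreasing function on~$(0,1)$ whose distribution belongs to~$\Cone$. If~$\av{\zeta^2}{}\leq1$, then~$\|\zeta\|_{\BMO}\leq1$.
\end{St}
\begin{proof}
It suffices to find, for each~$J=[\tau_1,\tau_2]\subset(0,1)$, a number~$\xi$ with~$\int_J((\zeta-\xi)^2-1)\leq0$.

Suppose that~$\zeta(\tau_1)\geq-1$, and take~$\xi=\zeta(\tau_1)+1\geq0$. The function~$h(\zeta-\xi)$ vanishes to the left of~$J$ and equals~$(\zeta-\xi)^2-1$ on~$J$. If~$\zeta(\tau_2)\leq\xi+1$, it is non-positive on~$J$. Otherwise, it is positive to the right of~$J$, and~$\int_Jh(\zeta-\xi)\leq\int_0^1h(\zeta-\xi)\leq0$.

The case~$\zeta(\tau_2)\leq1$ is symmetric. In the remaining case~$\zeta^2>1$ outside~$J$, so~$\int_J(\zeta^2-1)\leq\int_0^1(\zeta^2-1)\leq0$, and~$\xi=0$ works.
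\end{proof}

\subsection{Proof of Theorem~\ref{Subordination}}
\begin{St}\label{MartToCone}
If~$\psi$ is a transform of~$\varphi$ and~$\psi_0=0$, then the distribution of~$\psi_\infty$ belongs to~$\Cone$.
\end{St}
\begin{proof}
Let~$G(u,v)=u^2-v^2$ if~$u+|v|>0$, and~$G(u,v)=0$ otherwise. This function is continuous, and it is concave on every line~$u=c+\alpha v$ with~$|\alpha|\leq1$. Indeed,~$u^2-v^2$ is concave on such a line. If~$c>0$, then~$u+|v|>0$ on the line, and~$G=u^2-v^2$ there. If~$c\leq0$, then~$u\leq|v|$ on the line, and~$G=\min(0,u^2-v^2)$ there.

Fix~$\xi\geq0$. On each atom of~$\F_{n-1}$, the point~$(\psi_n-\xi,\varphi_n)$ stays on one such line. By Jensen's inequality,~$\E G(\psi_n-\xi,\varphi_n)$ does not increase with~$n$. Since~$|G|\leq u^2+v^2$, the convergence in~$L_2$ allows us to pass to the limit. Finally,~$h(u)\leq G(u,v)$ for~$|v|\leq1$, as is seen from the two cases in the definition of~$G$. Hence,
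\[
\E h(\psi_\infty-\xi)\leq\E G(\psi_\infty-\xi,\varphi_\infty)\leq G(-\xi,\varphi_0)\leq0.
\]
The same argument applies to~$-\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Subordination}]
Let~$\psi_0=0$ and~$\varphi_0=x_2$. Martingale differences are orthogonal, so
\begin{equation}\label{Variance}
\delta:=\E\psi_\infty^2\leq\E\varphi_\infty^2-x_2^2\leq1-x_2^2.
\end{equation}
Let~$\zeta$ be a non-decreasing function on~$(0,1)$ with the same distribution as~$\psi_\infty$. By Propositions~\ref{MartToCone} and~\ref{ConeToBMO}, we have~$\|\zeta\|_{\BMO}\leq1$. Therefore,~$\E f(\psi_\infty)=\av{f(\zeta)}{}\leq\B(0,\delta)$.
\end{proof}

For a unimodular pair, both inequalities in~\eqref{Variance} are equalities. This gives the following.

\begin{Cor}\label{EasyHalf}
For any Borel~$f$ bounded from below,~$\VB(0,0)\leq\B(0,1)$.
\end{Cor}

\section{Chains of segments}\label{S3}
\subsection{Balanced chains}
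For a unimodular pair, only one of the quantities~$\psi_n-\varphi_n$ and~$\psi_n+\varphi_n$ changes at each step. We regard them as the endpoints of a segment, which eventually becomes~$[\psi_\infty-1,\psi_\infty+1]$. This motivates the next definition.

A \emph{chain} is a finite sequence of segments~$I_i=[a_i,b_i]$, $i=1,\dots,n$, such that
\[
0\leq b_i-a_i\leq2,\qquad a_1\leq\dots\leq a_n,\qquad b_1\leq\dots\leq b_n.
\]
Given weights~$w_i\geq0$ with sum~$m>0$, we put
\[
P_i(s)=(s-a_i)(s-b_i),\qquad R(s)=\sum_{i\colon b_i>s}w_iP_i(s),\qquad L(s)=\sum_{i\colon a_i<s}w_iP_i(s).
\]

\begin{Def}
A weighted chain is balanced at~$x\in\R$ if
\begin{gather}
\sum_{i=1}^nw_iP_i(s)=m(s-x)^2\quad\text{for all }s\in\R,\label{Center}\\
R\leq0\ \text{ on }[x,\infty),\qquad L\leq0\ \text{ on }(-\infty,x].\label{Signs}
\end{gather}
\end{Def}

\begin{Th}\label{ChainTheorem}
Let~$V$ be a real-valued function on the strip~$|a-b|\leq2$ that is concave in each variable and satisfies~$V(a,b)=V(b,a)$. If a weighted chain is balanced at~$x$, then
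\begin{equation}\label{Jensen}
\sum_{i=1}^nw_iV(a_i,b_i)\leq mV(x,x).
\end{equation}
\end{Th}

We need two observations. In their proofs and below, the reflection~$s\mapsto-s$ interchanges the roles of~$R$ and~$L$.

\begin{Le}\label{Finite}
If~\eqref{Center} holds, then it suffices to check~\eqref{Signs} for~$R$ at the points~$b_i\in(x,a_n)$ and for~$L$ at the points~$a_i\in(b_1,x)$.
\end{Le}
\begin{proof}
We have~$R(x)\leq0$, because the full sum in~\eqref{Center} vanishes at~$x$ and the terms omitted from~$R(x)$ are non-negative. For~$s\geq a_n$, every term of~$R(s)$ is non-positive. It remains to note that~$R$ is continuous, and is convex on any interval containing no~$b_i$ in its interior.
\end{proof}

\begin{Le}\label{Cover}
If a chain with positive weights is balanced at~$x$, then~$b_1\leq x\leq a_n$, and every~$s\in(b_1,a_n)$ is an interior point of some~$I_i$ with~$1<i<n$.
\end{Le}
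\begin{proof}
If~$b_1>x$, then~$R(s)=m(s-x)^2>0$ on~$(x,b_1)$, which is impossible. Symmetrically,~$x\leq a_n$. Let~$s\in(b_1,a_n)$, and assume by symmetry that~$s\geq x$. The term~$w_nP_n(s)$ of~$R(s)$ is positive, so some other term is negative. This means that~$a_i<s<b_i$ for some~$i$. Such an~$i$ is neither~$1$ nor~$n$.
\end{proof}

\subsection{Proof of Theorem~\ref{ChainTheorem}}
We use induction on~$n$. Fix the segments,~$x$, and~$m$. The weight vectors that satisfy~\eqref{Center} and~\eqref{Signs} form a compact convex subset of~$\R^n$, and the left-hand side of~\eqref{Jensen} is linear in~$w$. So we may assume that~$w$ is an extreme point of this set. A segment of zero weight can be deleted, so we also assume that all~$w_i$ are positive. There are two cases. The second one includes~$n=1$ and does not use the induction hypothesis.

\paragraph{Case 1: one of the inequalities listed in Lemma~\ref{Finite} is an equality.}
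By symmetry, let~$R(\xi)=0$, where~$\xi\in(x,a_n)$ is one of the points~$b_i$. We will split the chain at~$\xi$. The polynomials
\[
Q_+=\sum_{b_i>\xi}w_iP_i\quad\text{and}\quad Q_-=\sum_{b_i\geq\xi}w_iP_i
\]
vanish at~$\xi$ and coincide with~$R$ immediately to the right and to the left of~$\xi$, respectively. Since~$R\leq0$ near~$\xi$, we get~$Q_+'(\xi)\leq0\leq Q_-'(\xi)$. Pass from~$Q_+$ to~$Q_-$ by switching on the terms with~$b_i=\xi$ continuously, one at a time, in decreasing order of~$i$. At some moment the root at~$\xi$ is double. In other words, there are~$j$ with~$b_j=\xi$ and~$u\in[0,w_j]$ such that
\begin{equation}\label{Double}
uP_j(s)+\sum_{i>j}w_iP_i(s)=m_+(s-\xi)^2,\qquad m_+=u+\sum_{i>j}w_i.
\end{equation}
By Lemma~\ref{Cover}, we have~$b_1\leq x<\xi$, and~$\xi$ is interior to some~$I_i$ with~$i<n$. Hence,~$1<j<i<n$. In particular,~$m_+>0$, and both chains below have fewer than~$n$ segments.

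The chain~$I_j,\dots,I_n$ with the weights~$u,w_{j+1},\dots,w_n$ is balanced at~$\xi$. Indeed,~\eqref{Double} holds, the function~$R$ is unchanged on~$[\xi,\infty)$, and for~$s\leq\xi$ every term of the new~$L(s)$ is non-positive because~$a_i<s\leq b_i$. By the induction hypothesis,
\begin{equation}\label{Upper}
uV(a_j,b_j)+\sum_{i>j}w_iV(a_i,b_i)\leq m_+V(\xi,\xi).
\end{equation}

The chain~$I_1,\dots,I_j,[\xi,\xi]$ with the weights~$w_1,\dots,w_{j-1},w_j-u,m_+$ is balanced at~$x$. Indeed, by~\eqref{Double}, the identity~\eqref{Center} persists and~$R$ is unchanged on~$(x,\xi)$. The function~$L$ is unchanged at the points~$a_1,\dots,a_j$, since there it involves only indices less than~$j$. The last left endpoint~$\xi$ exceeds~$x$, so Lemma~\ref{Finite} requires nothing else. By the induction hypothesis,
\begin{equation}\label{Lower}
\sum_{i<j}w_iV(a_i,b_i)+(w_j-u)V(a_j,b_j)+m_+V(\xi,\xi)\leq mV(x,x).
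\end{equation}
The sum of~\eqref{Upper} and~\eqref{Lower} gives~\eqref{Jensen}.

\paragraph{Case 2: all the inequalities listed in Lemma~\ref{Finite} are strict.}
If~$\sum_ic_iP_i=0$, then by that lemma both vectors~$w\pm\eps c$ satisfy~\eqref{Center} and~\eqref{Signs} for small~$\eps$. As~$w$ is extreme,~$c=0$. Thus, the~$P_i$ are linearly independent. It follows that~$n\leq3$, and that there is a linear functional~$\Lambda$ on the polynomials in~$s$ of degree at most two with~$\Lambda[P_i]=V(a_i,b_i)$ for all~$i$. The function
\[
W(a,b)=V(a,b)-\Lambda\big[(s-a)(s-b)\big]
\]
is symmetric, is concave in each variable, and vanishes at all the points~$(a_i,b_i)$. In view of~\eqref{Center}, the inequality~\eqref{Jensen} says that~$W(x,x)\geq0$.

Recall that~$b_1\leq x\leq a_n$. If~$b_1=x=a_n$, then the concave function~$W(\cdot,x)$ vanishes at~$a_1$ and~$b_n$, and~$x$ lies between these points. So~$W(x,x)\geq0$.

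If~$b_1<a_n$, then Lemma~\ref{Cover} forces~$n=3$ and
\[
a_1\leq a_2\leq b_1<a_3\leq b_2\leq b_3.
\]
The concave functions~$W(\cdot,b_2)$,~$W(a_3,\cdot)$, and~$W(\cdot,b_1)$ vanish at~$a_2$,~$b_3$, and~$a_1$, respectively. Therefore,
\begin{equation}\label{Cycle}
\begin{aligned}
W(b_1,b_2)&\geq\frac{b_1-a_2}{a_3-a_2}\,W(a_3,b_2),\\
W(a_3,b_2)&\geq\frac{b_3-b_2}{b_3-b_1}\,W(a_3,b_1),\\
W(a_3,b_1)&\geq\frac{a_3-a_1}{b_2-a_1}\,W(b_2,b_1).
\end{aligned}
\end{equation}
All the arguments here lie in the square~$I_2\times I_2$, which is contained in the strip. The three fractions belong to~$[0,1]$, and the first is less than~$1$. Since~$W(b_2,b_1)=W(b_1,b_2)$, the cycle closes and gives~$W(b_1,b_2)\geq0$. Then the last line gives~$W(a_3,b_1)\geq0$.

Now~$W(b_1,b_1)\geq0$, because~$(b_1,b_1)$ lies between~$(a_1,b_1)$ and~$(a_3,b_1)$. Likewise,~$W(a_3,a_3)\geq0$, because~$(a_3,a_3)$ lies between~$(a_3,b_1)$ and~$(a_3,b_3)$. So~$W$ is non-negative at the four vertices of the square~$[b_1,a_3]^2$, and hence on the whole square. This square contains~$(x,x)$.\qed

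\section{Conclusion}\label{S4}
\subsection{Measures with finite support}
Let~$f$ be bounded. For~$|a-b|\leq2$, let~$V(a,b)$ be the supremum of~$\E f(\psi_\infty)$ over the simple unimodular pairs with~$\psi_0-\varphi_0=a$ and~$\psi_0+\varphi_0=b$. In particular,~$V(0,0)\leq\VB(0,0)$.

\begin{Le}\label{Burkholder}
The function~$V$ is finite, symmetric, and concave in each variable, and~$V(t-1,t+1)=f(t)$.
\end{Le}
\begin{proof}
Pairs with the given initial data exist, since~$\varphi$ may jump to~$\pm1$ in one step. So~$V$ is finite. Changing the signs of~$\varphi$ and of all the~$\alpha_n$ interchanges~$a$ and~$b$. If~$(a,b)=(t-1,t+1)$, then~$\varphi_0=1$, and both martingales are constant.

Let~$a=\theta a'+(1-\theta)a''$ with~$0<\theta<1$. Make a first step with~$\alpha_1=-1$ from~$(a,b)$ to~$(a',b)$ or~$(a'',b)$, with probabilities~$\theta$ and~$1-\theta$. Then continue with arbitrary simple unimodular pairs starting at these points. Taking suprema, we get~$V(a,b)\geq\theta V(a',b)+(1-\theta)V(a'',b)$.
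\end{proof}

\begin{Cor}\label{FiniteSupport}
Let~$f$ be bounded. If~$\nu\in\Cone$ is a finitely supported probability measure with mean~$0$ and variance~$1$, then~$\int f\,d\nu\leq\VB(0,0)$.
\end{Cor}
\begin{proof}
Write~$\nu=\sum_iw_i\delta_{t_i}$ with~$t_1<\dots<t_n$, and let~$I_i=[t_i-1,t_i+1]$. Then~$P_i(s)=(t_i-s)^2-1$, whence
\[
\sum_iw_iP_i(s)=s^2,\qquad R(s)=\int h(t-s)\,d\nu(t),\qquad L(s)=\int h(s-t)\,d\nu(t).
\]
By~\eqref{Tail}, this chain is balanced at~$0$. Apply Theorem~\ref{ChainTheorem} to the function~$V$ of Lemma~\ref{Burkholder}.
\end{proof}

\subsection{Approximation argument}
To adjust the variance, we will use the following measures:
\begin{equation}\label{Three}
u\delta_{-2}+v\delta_0+w\delta_2\in\Cone\qquad\text{whenever}\quad0\leq u,w\leq v/3.
\end{equation}
Indeed, the first integral in~\eqref{Tail} equals~$(1-\xi)\big(w(3-\xi)-v(1+\xi)\big)\leq0$ for~$\xi\in[0,1]$, and for~$\xi\geq1$ its integrand is non-positive on the support. The second integral is symmetric.

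\begin{proof}[Proof of Theorem~\ref{Main}]
By Corollary~\ref{EasyHalf}, it remains to show that
\begin{equation}\label{Goal}
\av{f(\zeta)}{}\leq\VB(0,0)\qquad\text{if}\quad\av{\zeta}{}=0,\quad\av{\zeta^2}{}=1,\quad\|\zeta\|_{\BMO}\leq1.
\end{equation}
We may assume that~$f$ is bounded: replace it with~$\min(f,N)$ and use monotone convergence.

Define~$\zeta_k$ as follows. Multiply~$\zeta$ by~$1-1/k$, truncate at the levels~$\pm k$, round to the nearest multiple of~$1/k$, and subtract the mean. Truncation is a~$1$-Lipschitz map, so it does not increase the variance on any interval. Rounding adds a function bounded by~$1/(2k)$. Hence,~$\|\zeta_k\|_{\BMO}\leq1$. By Proposition~\ref{BMOToCone}, the finitely supported distribution~$\mu_k$ of~$\zeta_k$ lies in~$\Cone$. Moreover,~$\zeta_k\to\zeta$ almost everywhere and in~$L_2$, so the variances of the~$\mu_k$ tend to~$1$ while not exceeding~$1$.

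The probability measure~$\rho=\frac15(\delta_{-2}+3\delta_0+\delta_2)$ lies in~$\Cone$ by~\eqref{Three} and has mean~$0$ and variance~$8/5>1$. Choose~$\eps_k\in[0,1]$ so that~$(1-\eps_k)\mu_k+\eps_k\rho$ has variance~$1$. Then~$\eps_k\to0$, and Corollary~\ref{FiniteSupport} gives
\[
(1-\eps_k)\av{f(\zeta_k)}{}+\eps_k\int f\,d\rho\leq\VB(0,0).
\]
Since~$f$ is bounded and continuous, the left-hand side tends to~$\av{f(\zeta)}{}$.
\end{proof}

\section{Supplementary material}\label{S5}
\subsection{Discontinuous functions}
The second question in Subsection~7.4 of~\cite{SVZ} asks whether~\eqref{MainFormula} holds without continuity. We used continuity only in the last line of the proof, and a more careful approximation dispenses with it.

\begin{Th}
Formula~\eqref{MainFormula} holds for every Borel function~$f$ bounded from below.
\end{Th}
\begin{proof}
Again, it suffices to prove~\eqref{Goal} for bounded~$f$, and we may assume that~$f\geq0$. Let~$\mu\in\Cone$ be the distribution of~$\zeta$. By the moments of a measure we mean those of orders~$0$,~$1$, and~$2$. We claim that for every~$\eta>0$ there is a finitely supported~$\nu\in\Cone$ whose moments are within~$\eta$ of~$(1,0,1)$ and which satisfies~$\int f\,d\nu\geq\int f\,d\mu-\eta$.

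Take a large integer~$M$. A measure on~$[-M,M]$ automatically satisfies~\eqref{Tail} for~$\xi\geq M-1$. For~$0\leq\xi\leq M-1$, the integrands in~\eqref{Tail} are non-negative outside~$[-M,M]$. Thus, the restriction~$\mu_M$ of~$\mu$ to~$[-M,M]$ lies in~$\Cone$. Next, let~$\gamma=\sum_{|k|\leq M}3^{-|k|}\delta_k$. At an integer~$\xi\in[0,M-1]$, both integrals in~\eqref{Tail} for~$\gamma$ are equal to
\[
3^{-\xi}\sum_{j=0}^{M-\xi}3^{-j}(j^2-1)<3^{-\xi}\sum_{j=0}^{\infty}3^{-j}(j^2-1)=0.
\]
They are convex in~$\xi$ between consecutive integers, so they are bounded above by a negative constant on~$[0,M-1]$.

Cut~$[-M,M]$ into short intervals. Move the~$\mu$-mass of each interval to one of its points at which~$f$ is at least its~$\mu$-average over that interval. Add~$\kappa\gamma$, where~$\kappa>0$, and call the result~$\nu$. Then~$\int f\,d\nu\geq\int f\,d\mu_M$. As the intervals shrink, the moments and the integrals in~\eqref{Tail} tend to those of~$\mu_M+\kappa\gamma$, uniformly in~$\xi\in[0,M-1]$. The claim follows if we choose first~$M$ large, then~$\kappa$ small, and then the intervals short.

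Now fix~$\eps>0$, and choose~$u,v,w$ so that~$\nu+u\delta_{-2}+v\delta_0+w\delta_2$ has the moments~$(1+\eps,0,1+\eps)$. As~$\eta\to0$, the vector~$(u,v,w)$ tends to~$\eps(\frac18,\frac34,\frac18)$, so~\eqref{Three} applies for small~$\eta$. Corollary~\ref{FiniteSupport} yields~$\int f\,d\mu-\eta\leq(1+\eps)\VB(0,0)$. Let~$\eta\to0$ and then~$\eps\to0$.
\end{proof}

\subsection{Description of the distributions}
Finally, we answer the question posed in the introduction, up to weak limits in the martingale case.

\begin{Cor}
For a probability measure~$\mu$ with mean~$0$ and variance~$1$, the following are equivalent:
\begin{enumerate}
\item $\mu$ satisfies~\eqref{Tail};
\item $\mu$ is the distribution of a function~$\zeta$ with~$\|\zeta\|_{\BMO}\leq1$;
\item $\mu$ is a weak limit of distributions of~$\psi_\infty$ for unimodular pairs with~$\varphi_0=\psi_0=0$.
\end{enumerate}
\end{Cor}
\begin{proof}
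The first statement implies the second by Proposition~\ref{ConeToBMO}. The distributions of~$\psi_\infty$ in the third statement form a convex set, since an idle first step may be used to choose between two pairs at random. If the second statement holds, then by~\eqref{Goal} no bounded continuous function separates~$\mu$ from this set, and the Hahn--Banach theorem gives the third. The third implies the first by Proposition~\ref{MartToCone}, because~$h$ is continuous and bounded from below.
\end{proof}

\end{document}
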